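# A short proof of translated Poisson approximation for equilibria of Markov population processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Socoll and Barbour proved that the equilibrium distribution of a density dependent Markov process on $\mathbb Z$ is within $O(n^{-\alpha/2})$, in total variation, of a translated Poisson distribution, when the jumps have $2+\alpha$ moments. Their proof rests on an a priori smoothness estimate for the equilibrium distribution, obtained by a change of measure on path space. We give a short proof that needs no such estimate. Up to small errors, the generator is the Poisson Stein operator with one fixed averaging operator inserted. That averaging operator is invertible, so it can be absorbed into the test function.

## 1. The theorem

For each $n$, consider an irreducible Markov jump process on $\mathbb Z$ with generator
$$
\mathcal A h(i)=n\sum_j\lambda_j(i/n)\,[h(i+j)-h(i)].
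$$
Here $\lambda_j:\mathbb R\to[0,\infty)$, and sums over $j$ run over $\mathbb Z\setminus\{0\}$. Put
$$
F(z)=\sum_j j\lambda_j(z),\qquad \sigma^2(z)=\sum_j j^2\lambda_j(z).
$$
The assumptions of Socoll and Barbour [SB1] are as follows.

- **A1.** $F$ has a unique zero $c$, which is attracting: $(z-c)F(z)<0$ for $z\ne c$. Also $F'(c)<0$, and $\mu_\eta:=\inf_{|z-c|\ge\eta}|F(z)|>0$ for every $\eta>0$.
- **A2.** $\lambda_j(z)\le c_j(1+|z-c|)$ for all $j$ and $z$, where $\sum_j|j|^{2+\alpha}c_j<\infty$ for some $0<\alpha\le1$. Also $\inf_z\lambda_1(z)>0$.
- **A3.** There are $\varepsilon>0$ and $0<\delta\le1$ such that, on $|z-c|\le\delta$, each $\lambda_j$ either vanishes identically, or is $C^2$ with $\lambda_j(z)\ge\varepsilon\lambda_j(c)>0$.
- **A4.** For some $L_1<\infty$, $|\lambda_j'(z)|\le L_1\lambda_j(c)$ for all $j$ and $|z-c|\le\delta$.
- **A5.** For some $L_2<\infty$, $|\lambda_j''(z)|\le L_2|j|\lambda_j(c)$ for all $j$ and $|z-c|\le\delta$.

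The sign condition in A1 is implicit in [SB1], which describes $c$ as attracting and uses the condition at the start of the proof of its Theorem 2.1. It follows from the rest of A1 when $F$ is continuous. Without it an equilibrium need not exist.

**Theorem** ([SB1, Theorem 4.1]). *Assume A1–A5, and let $v_c=\sigma^2(c)/(-2F'(c))$. For all large $n$ the process has a unique equilibrium distribution $\Pi_n$. If $Z\sim\Pi_n$ and $N\sim\mathrm{Po}(nv_c)$, then*
$$
d_{TV}\bigl(\mathcal L(Z-\lfloor nc\rfloor),\ \mathcal L(N-\lfloor nv_c\rfloor)\bigr)=O(n^{-\alpha/2}).
$$

### Previous work

Barbour [B] proved a normal approximation to $\Pi_n$ with error $O(n^{-1/2})$ in Kolmogorov distance, for finitely many jump sizes. The proof in [SB1] is the only proof of the theorem that I know of in this generality. It has three parts.

1. Concentration of $\Pi_n$ is proved with two Lyapunov functions.
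2. The smoothness estimate $d_{TV}(\mathcal L(Z),\mathcal L(Z+1))=O(n^{-1/2})$ is established. This requires an exit time bound, the extraction of a Poisson process from the chain, conditioning on the path of that process, and a stopped likelihood ratio martingale.
3. The generator is compared with the Poisson Stein operator. The remainders are controlled by part 2, with separate cases for large and small jumps.

The sequel [SB2] builds on the smoothness estimate to prove a local limit theorem. Barbour, Luczak and Xia [BLX] treat processes on $\mathbb Z^d$ with finitely many jump sizes and obtain error $O(n^{-1/2}\log n)$. They also need an a priori bound on the distance between a law and its unit translates.

### What is new

The contribution of this paper is the proof.

- **Part 2 is eliminated.** We invert a single convolution operator $K$, which does not depend on $n$, and use $K^{-1}g$ as the test function in place of the Stein–Chen solution $g$. Invertibility is proved directly in Lemma 3.
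- **Parts 1 and 3 become short computations.** The single Lyapunov function $(z-c)^2$ suffices, and one Taylor formula handles all jump sizes.

The argument uses only the balance equations of $\Pi_n$, and never examines the paths of the population process. It also works under weaker hypotheses (Section 4).

The plan of comparing the generator with the Stein operator comes from [SB1], but no result of that paper is used. Neumann series have appeared before in Stein's method, in the perturbation technique of [BX, BCX]. That technique needs the perturbation to be small, whereas our $K$ need not be close to the identity.

## 2. Preliminaries

Write $\|\cdot\|$ for the supremum norm on $\ell^\infty(\mathbb Z)$ and for the associated operator norm. Let
$$
Tf(i)=f(i+1),\qquad \Delta=T-I,\qquad \nabla=I-T^{-1}.
$$
The letter $C$ denotes constants that depend only on the functions $\lambda_j$ and on $\alpha$. Put
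$$
a=-F'(c),\qquad b=\tfrac12\sigma^2(c),\qquad v=nv_c=nb/a,\qquad \psi(x)=\min(x^2,|x|).
$$

### Two standard facts

These are the only results that we quote. Their counterparts are also quoted in [SB1].

**Foster's criterion** ([MT, Theorems 2.1 and 4.2]; see [N, §3.5] for the balance equations). Consider an irreducible jump process on $\mathbb Z$ with generator $\mathcal A$. Suppose that $V\ge0$ tends to infinity as $|i|\to\infty$, and that $\mathcal AV$ is finite everywhere and at most $-1$ outside a finite set. Then the process is non-explosive and has a unique equilibrium distribution. If $Z$ has this distribution, then $\mathbb E\,\mathcal Ah(Z)=0$ for every finitely supported $h$.

**The Stein–Chen solution** ([BHJ, Lemma 1.1.1]; for this translated form see [BL, §2]). Let $N\sim\mathrm{Po}(v)$, $s\in\mathbb Z$ and $B\subset\mathbb Z$. There is a function $g:\mathbb Z\to\mathbb R$ with $\|g\|\le v^{-1/2}$ and $\|\Delta g\|\le v^{-1}$ such that, for all $i\in\mathbb Z$,
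$$
v\Delta g(i)-(i-s-v)g(i)=\bigl(\mathbf 1_B(i)-\mathbb P(N+s\in B)\bigr)\mathbf 1_{\{i\ge s\}}. \tag{1}
$$

### What we use from A1–A5

For some $\kappa>0$ and all $x\in\mathbb R$:

- **(H1)** $\lambda_1(c)>0$ and $\sum_j|j|^{2+\alpha}\lambda_j(c)<\infty$;
- **(H2)** $\sum_j j^2|\lambda_j(c+x)-\lambda_j(c)|\le C|x|$;
- **(H3)** $|F(c+x)+ax|\le C\psi(x)$;
- **(H4)** $xF(c+x)\le-\kappa\psi(x)$.

Property (H1) follows at once from A2.

For (H2), note that $|\lambda_j(c+x)-\lambda_j(c)|$ is at most $L_1\lambda_j(c)|x|$ if $|x|\le\delta$, by A4. Otherwise it is at most $c_j(1+1/\delta)|x|$, by A2.

For (H3) with $|x|\le\delta$, termwise Taylor expansion and A4–A5 give
$$
\Bigl|F(c+x)-x\sum_j j\lambda_j'(c)\Bigr|\le\tfrac12L_2\sigma^2(c)x^2,
$$
which also identifies the sum as $F'(c)=-a$. For $|x|>\delta$, (H2) gives $|F(c+x)+ax|\le C|x|\le C\psi(x)/\delta$.

Finally, (H3) gives $xF(c+x)\le-ax^2/2$ on some interval $|x|\le\eta$. Outside that interval, A1 gives $xF(c+x)\le-\mu_\eta|x|$. This proves (H4).

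## 3. The proof

**Lemma 1 (concentration).** *For large $n$ there is a unique equilibrium distribution $\Pi_n$. If $Z\sim\Pi_n$ and $X=Z/n-c$, then*
$$
\mathbb E\psi(X)\le Cn^{-1},\qquad \mathbb E|X|\le Cn^{-1/2}. \tag{2}
$$
*Moreover, $\mathbb E\,\mathcal Ah(Z)=0$ whenever $h$ has bounded increments.*

*Proof.* Write $x=i/n-c$ and $V(i)=x^2$. By (H2) and $|x|\le1+\psi(x)$, we have $\sigma^2(c+x)\le C(1+\psi(x))$. So (H4) gives, for large $n$,
$$
\mathcal AV(i)=2xF(c+x)+n^{-1}\sigma^2(c+x)\le-\kappa\psi(x)+C/n.
$$
Foster's criterion therefore applies.

The function $h=\min(V-m,0)$ has finite support. It satisfies $\mathcal Ah\le\mathcal AV$ where $V\le m$, and $\mathcal Ah\le0$ elsewhere. Hence
$$
0=\mathbb E\,\mathcal Ah(Z)\le-\kappa\,\mathbb E\bigl[\psi(X)\mathbf 1_{\{X^2\le m\}}\bigr]+C/n.
$$
Letting $m\to\infty$ gives the first bound in (2). The second follows from $|x|\le\sqrt{\psi(x)}+\psi(x)$ and Jensen's inequality.

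Now let $h$ be any function with bounded increments. Let $h_m(i)$ be $h(i)$ truncated at the levels $\pm(m-|i|)^+$. Then $h_m$ has finite support, $h_m\to h$ pointwise, and $\|\Delta h_m\|\le\max(1,\|\Delta h\|)$. Since $\mathbb E\sum_j|j|\lambda_j(Z/n)\le\mathbb E\sigma^2(Z/n)<\infty$, dominated convergence gives $\mathbb E\,\mathcal Ah(Z)=\lim_m\mathbb E\,\mathcal Ah_m(Z)=0$. ∎

### The averaging operator

If $f=\nabla h$, the discrete Taylor formula reads
$$
h(i+j)-h(i)=jf(i)+K_j\Delta f(i),\qquad K_j=\sum_{\min(0,j)\le k<\max(0,j)}|j-k|\,T^k. \tag{3}
$$
Indeed, $h(i+j)-h(i)-jf(i)$ equals $\sum_{m=1}^j[f(i+m)-f(i)]$ for $j>0$, and $\sum_{m=j+1}^0[f(i)-f(i+m)]$ for $j<0$. Writing each bracket as a sum of increments of $f$ gives (3).

The coefficients of $K_j$ are nonnegative, vanish for $|k|>|j|$, and sum to $j(j+1)/2\le j^2$. Since $F(c)=0$, we have $\sum_j\lambda_j(c)\,j(j+1)/2=b$. Therefore
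$$
K:=\frac1b\sum_j\lambda_j(c)K_j=\sum_{k\in\mathbb Z}p_kT^k
$$
for a probability distribution $(p_k)$ that does not depend on $n$. By (H1), $\sum_k|k|^\alpha p_k<\infty$. Using $\min(y,z)\le y^{1-\alpha}z^\alpha$, we obtain, for bounded $f$,
$$
\|f-Kf\|\le\sum_kp_k\min\bigl(2\|f\|,\ |k|\,\|\Delta f\|\bigr)\le C\|f\|^{1-\alpha}\|\Delta f\|^\alpha. \tag{4}
$$

From now on let $Y=Z-nc=nX$, so that $\mathbb E|Y|\le C\sqrt n$.

**Lemma 2 (approximate Stein identity).** *For every bounded $f$,*
$$
\bigl|\mathbb E[vK\Delta f(Z)-Yf(Z)]\bigr|\le C\bigl(\|f\|+\sqrt n\,\|\Delta f\|\bigr).
$$

*Proof.* Choose $h$ with $\nabla h=f$. By (3), with $x=i/n-c$,
$$
\begin{aligned}
n^{-1}\mathcal Ah(i)={}&bK\Delta f(i)-axf(i)\\
&+[F(c+x)+ax]f(i)+\sum_j[\lambda_j(c+x)-\lambda_j(c)]K_j\Delta f(i).
\end{aligned}
$$
By (H3), (H2) and $\|K_j\|\le j^2$, the second line is at most $C\psi(x)\|f\|+C|x|\,\|\Delta f\|$ in absolute value. Set $i=Z$, take expectations using Lemma 1, and multiply by $n/a$. ∎

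**Lemma 3 (invertibility).** *$K$ has a bounded inverse on $\ell^\infty(\mathbb Z)$.*

*Proof.* Let $G=\sum_j\lambda_j(c)(T^j-I)$. By (3) and $F(c)=0$,
$$
G=bK\Delta\nabla.
$$
The bounded operator $G$ generates a compound Poisson process. Explicitly, $P_t=e^{tG}$ is given by $P_tf(i)=\mathbb Ef(i+S)$, where $S=\sum_j jN_j$ and the $N_j\sim\mathrm{Po}(t\lambda_j(c))$ are independent.

Put $u=t\lambda_1(c)>0$. The Poisson identity $\mathbb E\varphi(N_1+1)=\mathbb E[N_1\varphi(N_1)]/u$ and the Cauchy–Schwarz inequality give
$$
|\Delta P_tf(i)|=\bigl|\mathbb E[(N_1/u-1)f(i+S)]\bigr|\le u^{-1/2}\|f\|.
$$
Applying (4) to $P_tf$ shows that $\|(I-K)P_t\|\le Ct^{-\alpha/2}$. Fix $t$ so large that this norm is less than $1$. Then $I-(I-K)P_t$ has a bounded inverse, given by the geometric series.

Since $P_t-I=G\int_0^tP_r\,dr$, this invertible operator factors as
$$
I-(I-K)P_t=K\Bigl(P_t-b\,\Delta\nabla\int_0^tP_r\,dr\Bigr).
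$$
The two factors are bounded convolution operators, so they commute. Hence $K$ has a bounded inverse. ∎

### Proof of the theorem

Put $s=\lfloor nc\rfloor-\lfloor v\rfloor$, so that $|s+v-nc|<1$. We must compare $Z$ with $N+s$. Fix $B\subset\mathbb Z$ and take $g$ as in (1). Then
$$
|\mathbb P(Z\in B)-\mathbb P(N+s\in B)|\le\bigl|\mathbb E[v\Delta g(Z)-Yg(Z)]\bigr|+\|g\|+\mathbb P(Z<s). \tag{5}
$$
Here $\|g\|\le Cn^{-1/2}$. Also $Z<s$ implies $Y<-v$, so $\mathbb P(Z<s)\le\mathbb E|Y|/v\le Cn^{-1/2}$.

For the remaining term, let $f=K^{-1}g$. Since $K^{-1}$ is bounded, does not depend on $n$, and commutes with $\Delta$,
$$
\|f\|\le Cn^{-1/2},\qquad\|\Delta f\|\le Cn^{-1}.
$$
By (4), it follows that $\|f-Kf\|\le Cn^{-(1+\alpha)/2}$. Because $g=Kf$,
$$
v\Delta g(Z)-Yg(Z)=\bigl[vK\Delta f(Z)-Yf(Z)\bigr]+Y\,(f-Kf)(Z).
$$
By Lemma 2, the expectation of the bracket is at most $Cn^{-1/2}$ in absolute value. That of the last term is at most $\mathbb E|Y|\,\|f-Kf\|\le Cn^{-\alpha/2}$.

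Thus (5) is at most $Cn^{-\alpha/2}$, uniformly in $B$. ∎

## 4. Two by-products

**Weaker hypotheses.** The proof uses only irreducibility and (H1)–(H4). The individual rates need not be differentiable, and the lower bounds in A2 and A3 are not needed away from $c$.

The condition $\lambda_1(c)>0$ can be relaxed further, to $\gcd\{j:\lambda_j(c)>0\}=1$. For each such $j$, the Poisson identity gives $\|(T^j-I)P_t\|\le(t\lambda_j(c))^{-1/2}$. Writing $1$ as a finite integer combination of these $j$ and telescoping gives $\|\Delta P_t\|\le Ct^{-1/2}$. This is all that Lemma 3 needs.

**Smoothness as a consequence.** Taking $f=K^{-1}\mathbf 1_B$ in Lemma 2 gives
$$
v\,|\mathbb P(Z+1\in B)-\mathbb P(Z\in B)|\le C\sqrt n.
$$
Hence, under (H1)–(H4), $d_{TV}(\mathcal L(Z),\mathcal L(Z+1))=O(n^{-1/2})$, whatever the value of $\alpha$. This is the estimate that [SB1] has to establish in advance.
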